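# A short proof of the capacity criterion for Lane–Emden systems with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bidaut-Véron, Nguyen and Véron characterized the solvability of $-\Delta_pu=v^{q_1}+\mu$, $-\Delta_pv=u^{q_2}+\eta$ in $\mathbb R^N$ by a Riesz capacity condition. We give a short direct proof, which also covers the $k$-Hessian system. Apart from basic facts about the single equation $-\Delta_pu=\nu$, it uses only elementary integral inequalities and the maximal theorem. It also removes the assumption that the data are finite and gives the optimal range of exponents.

## 1. Introduction

### Setting

We treat two operators at once.

* $Lu=-\Delta_pu$ with $1<p<N$. Put $(\sigma,a)=(p,p-1)$, and call $u$ *admissible* if it is nonnegative and $p$-superharmonic.
* $Lu=F_k[-u]$ with $2k<N$. Put $(\sigma,a)=(2k,k)$, and call $u$ *admissible* if $u\ge0$ and $-u$ is $k$-convex.

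An admissible function is finite a.e., and $Lu$ is a nonnegative Radon measure. The associated Wolff potential, $\mathbf W_{1,p}$ or $\mathbf W_{\frac{2k}{k+1},k+1}$, is
$$W\nu(x)=\int_0^\infty\big(t^{\sigma-N}\nu(B(x,t))\big)^{1/a}\,\frac{dt}t .$$
Balls are open, and a function $f\geq 0$ is identified with the measure $f\,dx$.

Let $q_1,q_2>0$ with $q_1q_2>a^2$, and let $\mu,\eta$ be nonnegative Radon measures. We seek admissible solutions of
$$Lu=v^{q_1}+\mu,\qquad Lv=u^{q_2}+\eta\qquad\text{in }\mathbb R^N.\tag{1}$$
Put
$$b=\frac{q_1}a,\qquad m=\frac{q_2}a,\qquad r=bm>1,\qquad \gamma=\sigma+\frac\sigma b,\qquad \omega=(W\mu)^{q_2}\,dx+\eta .$$
Thus $\gamma=\sigma(q_1+a)/q_1$, and the conjugate exponent of $r$ is $r'=q_1q_2/(q_1q_2-a^2)$. With $Ih=|x|^{\gamma-N}*h$, the relevant Riesz capacity is
$$\operatorname{Cap}(E)=\operatorname{Cap}_{\gamma,r'}(E)=\inf\Big\{\int h^{r'}dx:\ h\ge0,\ Ih\ge1\text{ on }E\Big\}.$$
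As usual, $\operatorname{Cap}\equiv0$ if $\gamma r'\ge N$; for $\gamma\ge N$ this is a convention.

**Theorem.** *There are $C,\varepsilon>0$, depending only on $N,\sigma,a,q_1,q_2$, with the following properties.*

*(i) If (1) has a solution, then $\omega(E)\le C\operatorname{Cap}(E)$ for all Borel sets $E$.*

*(ii) Suppose that $q_1<\frac{Na}{N-\sigma}$ or that $q_1<q_2$. If $\omega(E)\le\varepsilon\operatorname{Cap}(E)$ for all Borel sets $E$, then (1) has a solution with $\inf u=\inf v=0$ and*
$$v\le C\,W\omega,\qquad u\le C\,W\big[(W\omega)^{q_1}\big]+C\,W\mu\qquad\text{in }\mathbb R^N.\tag{2}$$

### Previous results

Phuc and Verbitsky [PV1, PV2] solved the corresponding problem for the scalar equation $Lu=u^q+\mu$. For systems, Bidaut-Véron, Nguyen and Véron [BNV] proved (i), and proved (ii) for finite measures and $q_1<Na/(N-\sigma)$. For the $p$-Laplacian this is their main result, Theorem A. The Hessian version is their Theorem F, read with the Riesz capacity used in its proof. Their bounded-domain variants are not treated here.

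The proof in [BNV] is the only one I know. It combines a weak-type estimate with a Hardy-type inequality to compare $W[(W\nu)^{q_1}]$ with a second Wolff potential. In both directions it then invokes the Phuc–Verbitsky equivalence between capacity conditions and testing conditions on balls. That equivalence rests in turn on Wolff's inequality [HW] and the theory of trace measures [KS, MV]. Sufficiency further requires a splitting into local and tail parts, and a monotone selection of solutions with measure data from [PV2].

### What is new

**A simpler proof.** None of the results just listed is assumed, and capacity is used only through its definition. The main idea is to estimate integrals against the weights $(1+|y-z|/\rho)^{\sigma/2-N}$ instead of masses of balls. Averaging operators are uniformly bounded for these weights, so there are no tails to estimate, and the nonlinear estimate reduces to Hölder's inequality for pairs of scales. The same weights show that mollifying a measure increases its Wolff potential by at most a constant factor, so we only need to solve equations with bounded data. The two classical potential inequalities that remain, (4) and Step 3 of Lemma 2, are proved in a few lines each.

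**A stronger statement.** The measures need not be finite, and (ii) holds whenever $q_1<q_2$. After exchanging the two equations if necessary, this gives a criterion for all $q_1\ne q_2$. Section 5 shows that the range cannot be enlarged.

### Facts used about $L$

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $N,\sigma,a,q_1,q_2$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. We use three standard facts, none of which involves a reaction term or a capacity.

**(K1)** If $u$ is admissible in $\mathbb R^N$, then $u-\inf u\approx W[Lu]$ everywhere. See [KM1, KM2, L], and [PV1, §2] for this global form.

**(K2)** Let $B$ be a ball and let $f\ge0$ be bounded and measurable on $B$. The problem $Lu=f$ in $B$, $u=0$ on $\partial B$, has a unique admissible solution $S_Bf\in C(\overline B)$. The map $S_B$ is order preserving, and $S_Bf\lesssim W[f\chi_B]$. For $\Delta_p$ this is the usual $W_0^{1,p}$ solution. For $F_k$ see [T, TW1]. The bound is in [PV1, Theorems 2.1 and 2.2].

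**(K3)** Let $u_n$ be admissible in balls $D_1\subseteq D_2\subseteq\cdots$ with union $D$. Suppose the $u_n$ are bounded a.e. by one a.e. finite function. Then a subsequence converges a.e. to an admissible function $u$ in $D$, and along it $Lu_n\to Lu$ vaguely. For $\Delta_p$ see [KM1, Theorem 1.17] and [TW3]. For $F_k$ this is the compactness of subharmonic functions together with the weak continuity theorem of [TW2].

Every solution of (1) satisfies $\inf u=\inf v=0$. Indeed, $\inf u>0$ would give $v\gtrsim W[u^{q_2}]\equiv\infty$ by (K1), and likewise with $u$ and $v$ exchanged.

## 2. Necessity

Let $(u,v)$ solve (1) and put $\lambda=Lv=u^{q_2}+\eta$. Since $u\gtrsim W\mu$, we have $\omega\lesssim\lambda$. It therefore suffices to show that $\lambda(E)\lesssim\operatorname{Cap}(E)$ for bounded Borel sets $E$. Write
$$M_\gamma\nu(x)=\sup_{t>0}t^{\gamma-N}\nu(B(x,t)).$$

For $y\in B(x,t)$, (K1) gives $v(y)^a\gtrsim t^{\sigma-N}\lambda(B(y,2t))\ge t^{\sigma-N}\lambda(B(x,t))$. Using (K1) again,
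$$u(x)^a\gtrsim t^{\sigma-N}\int_{B(x,t)}v^{q_1}\,dy\gtrsim\big(t^{\gamma-N}\lambda(B(x,t))\big)^b .$$
Hence $(M_\gamma\lambda)^r\lesssim u^{q_2}$. If $\gamma\ge N$, then $M_\gamma\lambda\ge\lambda(\mathbb R^N)$ everywhere, so $\inf u=0$ forces $\lambda=0$. Assume now that $\gamma<N$.

Let $\lambda_E=\chi_E\lambda$. Let $M^\lambda$ be the centered maximal operator with respect to $\lambda$, whose norm on $L^r(\lambda)$ is at most $C(N,r)$. Since $M_\gamma\lambda_E\le(M^\lambda\chi_E)\,M_\gamma\lambda$ and $u^{q_2}dx\le d\lambda$,
$$\int(M_\gamma\lambda_E)^r\,dx\lesssim\int(M^\lambda\chi_E)^r\,d\lambda\lesssim\lambda(E).\tag{3}$$
The argument so far follows [BNV]. This use of $M^\lambda$ goes back to Sawyer [S].

We claim that for every measure $\nu\geq0$ and every $0\le h\in L^{r'}$,
$$\int Ih\,d\nu\lesssim\|h\|_{L^{r'}}\|M_\gamma\nu\|_{L^r}.\tag{4}$$
This is the inequality of Muckenhoupt and Wheeden [MW]. We prove it by a continuous version of the layer-cake argument for Carleson embeddings.

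Let $Mh$ be the uncentered Hardy–Littlewood maximal function. For $\tau>0$ the set $G_\tau=\{Mh>\tau\}$ is open and has finite measure. Let $d_\tau$ be the distance to its complement. If the mean of $h$ over $B(y,t)$ exceeds $\tau$, then $B(y,t)\subset G_\tau$, so $t\le d_\tau(y)$. Therefore
$$Ih(y)=c\int_0^\infty t^{\gamma-1}\Big(\frac1{|B(y,t)|}\int_{B(y,t)}h\Big)dt\lesssim\int_0^\infty d_\tau(y)^\gamma\,d\tau .$$
If $|x-y|<d_\tau(y)/2$, then $d_\tau(x)\approx d_\tau(y)$ and $|x-y|<d_\tau(x)$. Integrating over these $x$ gives
$$d_\tau(y)^\gamma\lesssim\int_{G_\tau}d_\tau(x)^{\gamma-N}\chi_{\{|x-y|<d_\tau(x)\}}\,dx .$$
Now integrate with respect to $d\nu(y)\,d\tau$:
$$\int Ih\,d\nu\lesssim\int_0^\infty\!\!\int_{G_\tau}M_\gamma\nu\,dx\,d\tau=\int Mh\cdot M_\gamma\nu\,dx .$$
Hölder's inequality and the maximal theorem give (4).

If $Ih\ge1$ on $E$, then (3) and (4) give
$$\lambda(E)\le\int Ih\,d\lambda_E\lesssim\|h\|_{L^{r'}}\,\lambda(E)^{1/r}.$$
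Thus $\lambda(E)\lesssim\int h^{r'}dx$, which proves (i). ∎

## 3. The weighted estimate

For $j\in\mathbb Z$ let
$$A_j\nu(x)=\frac{\nu(B(x,2^j))}{|B(x,2^j)|},\qquad P\nu=\Big(\sum_j(2^{j\sigma}A_j\nu)^{1/a}\Big)^a\approx(W\nu)^a .$$
The operator $P$ is monotone and homogeneous of degree one, and $P(\nu+\nu')\lesssim P\nu+P\nu'$. Summing a geometric series shows that, for every $j$ and every $\delta>0$,
$$P\nu\le C_\delta\sup_i2^{\delta|i-j|}\,2^{i\sigma}A_i\nu.\tag{5}$$

The $A_j$ are symmetric convolution operators which commute and preserve Lebesgue integrals. Also $A_j\nu\le2^NA_{j+1}\nu(x)$ on $B(x,2^j)$. Hence, for $s>0$ and $\varphi\ge0$,
$$\int(A_j\nu)^s\varphi\,dx=\int A_j\big[(A_j\nu)^s\varphi\big]dx\le2^{Ns}\int(A_{j+1}\nu)^s\,A_j\varphi\,dx.\tag{6}$$

By a *weight* we mean a function
$$w(y)=(1+|y-z|/\rho)^{\sigma/2-N},\qquad z\in\mathbb R^N,\ \rho>0 .$$
With $\theta=\sigma/(4N)$, every weight satisfies
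$$A_jw(x)\le\big(A_j[w^{1/(1-\theta)}](x)\big)^{1-\theta}\lesssim\inf_{B(x,2^j)}w\le w(x).\tag{7}$$
This is the familiar Muckenhoupt property of power weights. To check it, scale so that $w^{1/(1-\theta)}=(1+|y|)^{-\beta}$, where $0<\beta<N$, and consider a ball $B(x,t)$. If $t\le(1+|x|)/2$, the function is comparable to a constant on the ball. Otherwise $1+|y|\le3t$ on the ball, so the mean is $\lesssim t^{-\beta}$ and the infimum is $\gtrsim t^{-\beta}$.

**Lemma 1.** *If $\int w\,d\nu\le\int w\,d\nu'$ for all weights $w$, then $P\nu\lesssim P\nu'$ everywhere. In particular, $P[A_j\nu]\lesssim P\nu$ uniformly in $j$.*

*Proof.* Take $z=x$ and $\rho=2^j$. Then
$$\chi_{B(x,2^j)}\lesssim w\lesssim\sum_{i\ge j}2^{(i-j)(\sigma/2-N)}\chi_{B(x,2^i)},$$
and so
$$2^{j\sigma}A_j\nu(x)\lesssim\sum_{i\ge j}2^{-(i-j)\sigma/2}\,2^{i\sigma}A_i\nu'(x).$$
Convolution with a geometrically decaying sequence is bounded on $\ell^{1/a}$, by Young's inequality if $a\le1$ and by subadditivity of $t^{1/a}$ if $a>1$. This proves the first assertion. The second follows because $\int w\,A_j\nu\,dx=\int A_jw\,d\nu\lesssim\int w\,d\nu$. ∎

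**Lemma 2.** *Suppose that $b<m$, that $\gamma r'<N$, and that $\omega\le\varepsilon\operatorname{Cap}$ on Borel sets for some $\varepsilon>0$. Put $f=(P\omega)^b$ and $\Phi=(Pf)^m$. Then $f,\Phi\in L^1_{\rm loc}$, and for every weight $w$,*
$$\int\Phi\,w\,dx\lesssim\varepsilon^{r-1}\int w\,d\omega .$$
*Consequently, by Lemma 1, $P\Phi\lesssim\varepsilon^{r-1}P\omega$.*

*Proof.* Note that $m>1$, since $m^2>bm>1$. Let $\|\cdot\|_s$ denote the norm of $L^s(w\,dx)$. By Jensen's inequality and (7), the $A_j$ are uniformly bounded in this norm for $s\ge1$. Put $e_j=2^{j\gamma}\|A_j\omega\|_r$. We prove the chain
$$\int\Phi\,w\,dx\ \lesssim\ \sum_j\big(2^{j\sigma}\|A_jf\|_m\big)^m\ \lesssim\ \sum_je_j^r\ \lesssim\ \varepsilon^{r-1}\int w\,d\omega\tag{8}$$
from right to left. The last integral is finite, because scaling gives $\omega(B(z,t))\lesssim\varepsilon t^{N-\gamma r'}$ and $\gamma r'>\sigma$. So (8) also gives the local integrability of $f$ and $\Phi$.

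**Step 1: the third inequality.** Let $h\ge0$ with $\int h^{r'}dx\le1$. By the definition of capacity, $\omega(\{Ih>t\})\le\varepsilon t^{-r'}$. So for any ball $B$, with $\omega_B=\chi_B\omega$,
$$\int h\,I\omega_B\,dx=\int_BIh\,d\omega\le\int_0^\infty\min\{\omega(B),\varepsilon t^{-r'}\}\,dt=r\,\varepsilon^{1/r'}\omega(B)^{1/r}.$$
Since $\sum_j2^{j\gamma}A_j\nu\lesssim I\nu$ and $r>1$, duality gives
$$\sum_j\int(2^{j\gamma}A_j\omega_B)^r\,dx\lesssim\int(I\omega_B)^r\,dx\lesssim\varepsilon^{r-1}\omega(B).$$
(This standard duality argument also appears in [BNV, §6].)

Each level set $B_\tau=\{w>\tau\}$ is a ball or is empty. If $\tau<\inf_{B(x,2^j)}w$, then $A_j\omega(x)=A_j\omega_{B_\tau}(x)$. Hence, by (6) and (7),
$$e_{j-1}^r\lesssim\int\big(2^{j\gamma}A_j\omega(x)\big)^r\inf_{B(x,2^j)}w\;dx\le\int_0^\infty\!\!\int(2^{j\gamma}A_j\omega_{B_\tau})^r\,dx\,d\tau .$$
Summing over $j$ gives $\sum_je_j^r\lesssim\varepsilon^{r-1}\int_0^\infty\omega(B_\tau)\,d\tau=\varepsilon^{r-1}\int w\,d\omega$.

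**Step 2: the second inequality.** Fix $i,j$ and let $g=A_i\omega$. We claim that
$$\|A_j[g^b]\|_m\lesssim\|A_jg\|_r^{\,b-\ell}\,\|g\|_r^{\,\ell}\tag{9}$$
both for $\ell=b$ and for $\ell=\ell_0:=r'\max\{b-1,0\}$.

For $\ell=b$ this is the boundedness of $A_j$. For $\ell=\ell_0$ and $b\le1$ it is Jensen's inequality. If $b>1$, write $b=(1-\alpha)+\alpha r$ with $\alpha=\frac{b-1}{r-1}\in(0,1)$. Then $\ell_0=\alpha r$ and $\frac1m=\frac{1-\alpha}r+\alpha$. Two applications of Hölder's inequality give
$$\|A_j[g^b]\|_m\le\big\|(A_jg)^{1-\alpha}(A_j[g^r])^\alpha\big\|_m\le\|A_jg\|_r^{1-\alpha}\,\|A_j[g^r]\|_1^\alpha ,$$
and (9) follows.

Since the averages commute, $\|A_jg\|_r=\|A_iA_j\omega\|_r\lesssim\|A_j\omega\|_r$. Using $\gamma b=\sigma b+\sigma$, we obtain from (9)
$$X_{ij}:=2^{j\sigma}\big\|A_j[(2^{i\sigma}A_i\omega)^b]\big\|_m\lesssim2^{(i-j)(\sigma b-\gamma\ell)}\,e_j^{\,b-\ell}e_i^{\,\ell}.$$
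For $\ell=b$ we have $\sigma b-\gamma\ell=-\sigma<0$. For $\ell=\ell_0$ we have
$$\sigma b-\gamma\ell_0=\begin{cases}\sigma b,&b\le1,\\[2pt] \sigma\dfrac{m-b}{r-1},&b>1,\end{cases}$$
which is positive because $b<m$. Choose $\ell=b$ when $i\ge j$, and $\ell=\ell_0$ when $i<j$. With $\kappa=\min\{\sigma,\sigma b-\gamma\ell_0\}>0$, this gives
$$X_{ij}\lesssim2^{-\kappa|i-j|}(e_i^b+e_j^b).$$
By (5) with $\delta=\kappa/(2b)$ and Minkowski's inequality,
$$2^{j\sigma}\|A_jf\|_m\lesssim\sum_i2^{\kappa|i-j|/2}X_{ij}\lesssim\sum_i2^{-\kappa|i-j|/2}(e_i^b+e_j^b).$$
Taking $\ell^m$ norms in $j$ proves the second inequality, since $bm=r$.

**Step 3: the first inequality.** This is a weighted form of Wolff's inequality [HW]. Put $g_j=2^{j\sigma}A_jf$. We first show that, pointwise,
$$(Pf)^m\lesssim\sum_j\sum_{i\le j}2^{\sigma\theta(j-i)/2}\,g_i^\theta g_j^{m-\theta}.\tag{10}$$
By monotone convergence we may keep only finitely many terms in the sum defining $Pf$. At a given point, let $g_j$ be the largest. By (5), $(Pf)^m\lesssim\max_i2^{\sigma\theta|i-j|/2}g_i^m$. Now $g_i^m$ is bounded both by $g_i^\theta g_j^{m-\theta}$ and by $g_j^\theta g_i^{m-\theta}$. Using the first bound for $i\le j$ and the second for $i>j$ gives (10).

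For $i\le j$ we have $A_jA_if=A_iA_jf\le2^NA_{j+1}f$. So Hölder's inequality and (7) give
$$A_j[(A_if)^\theta w]\le(A_jA_if)^\theta\big(A_j[w^{1/(1-\theta)}]\big)^{1-\theta}\lesssim(A_{j+1}f)^\theta\,w .$$
By (6) with $s=m-\theta$ and $\varphi=(A_if)^\theta w$,
$$\int g_i^\theta g_j^{m-\theta}\,w\,dx\lesssim2^{-\sigma\theta(j-i)}\int g_{j+1}^m\,w\,dx .$$
Integrate (10) against $w$ and sum the geometric series in $i$. This completes the proof of (8). ∎

## 4. Sufficiency

If $b\ge m$, then $b>1$ and
$$\gamma r'=\frac{\sigma(b+1)}{b-1/m}\ge\frac{\sigma b}{b-1}.\tag{11}$$
The right side exceeds $N$ when $q_1<Na/(N-\sigma)$. Whenever $\gamma r'\ge N$, the hypothesis of (ii) forces $\omega=0$. Then $\mu=\eta=0$, and $u=v=0$ is the required solution. We may therefore assume that $b<m$ and $\gamma r'<N$, so that Lemma 2 applies.

**An invariant bound.** We use the same barriers as [BNV]. For $n\ge1$ let $B=B(0,n)$, $\mu_n=A_{-n}\mu$ and $\eta_n=A_{-n}\eta$. These functions are bounded on $B$, and they converge vaguely to $\mu$ and $\eta$ as $n\to\infty$. By Lemma 1, $P\mu_n\lesssim P\mu$ and $P\eta_n\lesssim P\eta$. Starting from $v_0=0$, define
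$$u_j=S_B\big(\min\{v_{j-1}^{q_1},n\}+\mu_n\big),\qquad v_j=S_B\big(\min\{u_j^{q_2},n\}+\eta_n\big).$$
Both sequences are nondecreasing by (K2).

Suppose that $v_{j-1}^a\le\Lambda P\omega$, that is, $v_{j-1}^{q_1}\le\Lambda^bf$. Since $\omega\approx(P\mu)^m+\eta$, (K2) and Lemma 2 give
$$\begin{aligned}u_j^a&\lesssim\Lambda^bPf+P\mu,\\ u_j^{q_2}&\lesssim\Lambda^r\Phi+(P\mu)^m,\\ v_j^a&\le C_0\,(\Lambda^r\varepsilon^{r-1}+1)\,P\omega,\end{aligned}\tag{12}$$
where $C_0$ depends only on $N,\sigma,a,q_1,q_2$. Choose $\Lambda=2C_0$ and $\varepsilon=\Lambda^{-r'}$. Then $\Lambda^r\varepsilon^{r-1}=1$, so $v_j^a\le\Lambda P\omega$. By induction, uniformly in $j$ and $n$,
$$v_j^{q_1}\lesssim f\in L^1_{\rm loc},\qquad u_j^{q_2}\lesssim\Phi+(P\mu)^m\in L^1_{\rm loc}.\tag{13}$$

**Passage to the limit.** Let $j\to\infty$. By monotonicity and (K3), we obtain admissible functions $U_n,V_n$ in $B(0,n)$ which satisfy the bounds (13) a.e. and solve
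$$LU_n=\min\{V_n^{q_1},n\}+\mu_n,\qquad LV_n=\min\{U_n^{q_2},n\}+\eta_n .$$
By (K3) again, a subsequence of $(U_n,V_n)$ converges a.e. to an admissible pair $(u,v)$ in $\mathbb R^N$, with $LU_n\to Lu$ and $LV_n\to Lv$ vaguely. Dominated convergence, justified by (13), shows that $(u,v)$ solves (1).

As noted in Section 1, $\inf u=\inf v=0$. The pair $(u,v)$ satisfies (13) a.e., so (K1) and Lemma 2 give, at every point,
$$u^a\lesssim Pf+P\mu,\qquad v^a\lesssim P\Phi+P\omega\lesssim P\omega .$$
These are the bounds (2). The Theorem is proved. ∎

## 5. The range of exponents is optimal

This section is not needed for the Theorem. Outside the trivial case $\operatorname{Cap}\equiv0$, assertion (ii) holds exactly when $q_1<q_2$.

**Proposition.** *Let $q_1\ge q_2$ and $\gamma r'<N$. There is a compactly supported measure $\eta\le\operatorname{Cap}$ such that (1) with data $(0,\varepsilon\eta)$ has no solution for any $\varepsilon>0$.*

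*Proof.* Let $b'=b/(b-1)$. By (11), $\sigma b'\le\gamma r'<N$. Equality in the first inequality holds only if $b=m$, and then $r'<b'$. We use two facts from [AH].

* If $\sigma b'<\gamma r'<N$, or if $\sigma b'=\gamma r'<N$ and $r'<b'$, there is a compact set $E$ with $\operatorname{Cap}_{\sigma,b'}(E)=0<\operatorname{Cap}_{\gamma,r'}(E)$ [AH, §5.5].
* Such a set carries a capacitary measure $\eta\ne0$ with $I[(I\eta)^{r-1}]\le1$ on its support [AH, Chapter 2].

For every Borel set $K$ we have $\int(I\eta_K)^r\,dx=\int I[(I\eta_K)^{r-1}]\,d\eta_K\le\eta(K)$. Hölder's inequality then gives $\eta(K)\le\operatorname{Cap}(K)$.

Suppose that a solution exists. By (K1), $(\varepsilon M_\sigma\eta)^b\lesssim v^{q_1}\in L^1_{\rm loc}$. At infinity $M_\sigma\eta=O(|x|^{\sigma-N})$, and $(N-\sigma)b>N$ because $\sigma b'<N$. Hence $M_\sigma\eta\in L^b(\mathbb R^N)$. Inequality (4), whose proof applies with $(\sigma,b)$ in place of $(\gamma,r)$, now gives $\operatorname{Cap}_{\sigma,b'}(E)>0$. This is a contradiction. ∎
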